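\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
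\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Sharp non-tameness and the structure of\\ tame Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C_n$ be the number of changes of a Boolean function $f_n$ during one unit of time when its $n$ input bits are resampled at rate one with bias $p_n$, and put $\ell_n=\log n/\log(1/\min\{p_n,1-p_n\})$. Long recently proved that $(C_n)$ is not tight if $f_n$ is transitive and non-degenerate and $\ell_n\to\infty$. We obtain the sharp form of this result. If $\E f_n\to\alpha\in(0,1)$ and $K_n=o(\ell_n)$, then $\PP(C_n>K_n)$ is asymptotically at least the probability that a stationary Ornstein--Uhlenbeck process crosses its $\alpha$-quantile in unit time. Neither the probability nor the range of $K_n$ can be improved. We also show, for every bias and without symmetry, that a function which changes more than $K$ times with probability at most $\eps$ is $80\eps$-close to a Boolean function of total influence at most $8K$. The proofs use a killed resolvent and a coordinatewise shrinking of discrete derivatives.
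\end{abstract}

\section{Introduction}
\label{sec:introduction}

Noise sensitivity~\cite{BKS} compares the values of a Boolean function at two times of a resampling dynamics. Jonasson and Steif~\cite{JS} proposed to look at the whole trajectory and to count how many times the output changes. The mean of this count is the total influence, about which much is known. The Kahn--Kalai--Linial theorem and its biased versions~\cite{KKL,Talagrand} bound it from below for symmetric functions, and the theorems of Friedgut~\cite{Friedgut}, Hatami~\cite{Hatami}, Liu and Meng~\cite{LM}, and Filmus and Minzer~\cite{FM} describe the functions for which it is bounded. These results do not apply directly to the typical size of the count, because its mean may come from rare trajectories.

In this paper, we prove results of both kinds for the distribution of the count. Let $(X_t)_{t\ge0}$ be the stationary chain on $\{0,1\}^n$ whose coordinates are refreshed independently, at rate one, by Bernoulli$(p)$ variables, where $0<p<1$. Its law at a fixed time is denoted by $\pi$, and expectations of functions on the cube refer to $\pi$. For $f:\{0,1\}^n\to\{0,1\}$, let
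\[
 C(f)=\#\{s\in(0,1):f(X_s)\ne f(X_{s-})\}.
\]
The total influence $I(f)$ is the sum over $i$ of the probability that resampling coordinate $i$ changes $f$, so that $I(f)=\E C(f)$~\cite[Proposition~1.19]{JS}. We write
\[
 b=\min\{p,1-p\},\qquad \ell=\frac{\log n}{\log(1/b)}.
\]
For a sequence $(f_n)$, indexed by an infinite set of dimensions and equipped with biases $p_n$, we write $b_n$, $\ell_n$ and $C_n=C(f_n)$.

\begin{definition}[Jonasson and Steif~\cite{JS}]
The sequence $(f_n)$ is \emph{tame} when the laws of $C_n$ are tight, and \emph{non-degenerate} when $\liminf_n\Var(f_n)>0$. A \emph{symmetry} of a function on $\{0,1\}^n$ is a permutation of the coordinates that leaves it unchanged. The function is \emph{transitive} if its symmetries act transitively on $[n]$.
\end{definition}

Jonasson and Steif conjectured that a non-degenerate transitive sequence with $I(f_n)\to\infty$ cannot be tame~\cite[Conjecture~1.21]{JS}. Forsstr\"om~\cite{F20} disproved this for polynomially small biases and proposed a modified conjecture for larger ones. She later proved non-tameness for non-degenerate increasing functions with equal influences, at biases bounded away from zero and one~\cite{F21}. The closest work to ours is that of Long~\cite[Theorem~1.2]{Long}, who settled the modified conjecture for $p_n\le1/2$: no non-degenerate transitive sequence is tame if $nb_n^r\to\infty$ for all $r>0$, that is, if $\ell_n\to\infty$.

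Long's theorem does not say how large $C_n$ must be, or with what probability. His tail estimate~\cite[Proposition~4.2]{Long} requires in addition a lower bound on the Fourier mass in a given range of degrees. Our first result answers both questions under the hypotheses of his theorem. Let $Z$ be the stationary Ornstein--Uhlenbeck process with covariance $e^{-|t-s|}$, let $\Phi$ be the standard normal distribution function, and put
\[
 z_\alpha=\Phi^{-1}(\alpha),\qquad
 \beta(\alpha)=\PP\Bigl(\min_{[0,1]}Z<z_\alpha<\max_{[0,1]}Z\Bigr),\qquad 0<\alpha<1.
\]
Then $\beta(\alpha)>0$, and $\beta(1/2)=\frac2\pi\arccos(e^{-1})\approx0.76$.

\begin{theorem}\label{thm:main}
Let $(f_n)$ be transitive Boolean functions with $\E f_n\to\alpha\in(0,1)$, and suppose that $\ell_n\to\infty$. Then, for every sequence $K_n=o(\ell_n)$,
\[
 \liminf_{n\to\infty}\PP(C_n>K_n)\ge\beta(\alpha).
\]
\end{theorem}

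Long's theorem follows by taking $K_n$ constant and passing to a subsequence along which $\E f_n$ converges.

\begin{remark}\label{rem:sharp}
Theorem~\ref{thm:main} is optimal for every $\alpha$ and every sequence of biases with $\ell_n\to\infty$. Biased majority functions satisfy $\PP(C_n>0)\to\beta(\alpha)$, so in this sense majority is the tamest transitive function. Moreover, the conclusion fails for $K_n=c\ell_n$, however small $c>0$ is. Both facts are proved in Proposition~\ref{prop:sharp}.
\end{remark}

When $\ell_n$ is bounded, or when transitivity is dropped, non-degenerate tame sequences exist, and one would like to describe them. Our second result does so. It makes no assumption on the bias or on the function.

\begin{theorem}\label{thm:structure}
Let $n\ge1$, $0<p<1$ and $K\ge1$. For every $f:\{0,1\}^n\to\{0,1\}$ there is $g:\{0,1\}^n\to\{0,1\}$ such that
\[
 I(g)\le4\,\E\min\{C(f),K\},\qquad
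 \pi(f\ne g)\le\frac{40}{K}\,\E\min\{C(f),K\}.
\]
Every symmetry of $f$ is a symmetry of $g$, and $g$ is increasing if $f$ is.
\end{theorem}

Both proofs start by killing the chain with probability $1/K$ at each change of the output. Let $u(x)$ be the probability of surviving, from $x$, up to an independent exponential time, and put $F=(2f-1)u$. The discrete gradient of $F$ is the sum of one part with $L^1$ norm at most $K$ and another with $L^2$ norm at most one, however large $I(f)$ may be.

For Theorem~\ref{thm:structure}, we remove the second part by shrinking the derivatives of $F$ one coordinate at a time. The resulting error is bounded independently of the dimension, and $g$ is a level set of the shrunken function. For Theorem~\ref{thm:main}, transitivity makes the first part negligible on Fourier degrees up to $\ell/8$. It follows that a trajectory with $o(\ell)$ changes is unlikely to give different outputs at two prescribed times. We then bound the probability of a constant output at finitely many times by the method of the Majority is Stablest theorem~\cite{MOO}. The use of fourth moments to rule out jumps of low-degree projections is taken from~\cite{Long}.

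Theorem~\ref{thm:structure} turns statements about total influence into statements about the distribution of $C(f)$. We give two instances. A \emph{positive decision list} of width $w$ is an ordered list of conjunctions of at most $w$ unnegated variables, each labelled by a bit. It returns the label of the first satisfied conjunction, or a default bit if there is none.

\begin{corollary}\label{cor:structure}
Let $K\ge1$ and $0<\eps<1$, and suppose that $\PP(C(f)>K)\le\eps$. Then $\pi(f\ne g)\le80\eps$ for some Boolean $g$ with $I(g)\le8K$. If $p\le1/2$, then $f$ is within distance $81\eps$ of a positive decision list of width $2^{O(K/\eps)}$, and of a monotone DNF of this width when $f$ is increasing. The implied constants are absolute.
\end{corollary}

Sequences of bounded total influence are tame by Markov's inequality. Hence, at all biases, the tame sequences and the sequences of bounded total influence have the same closure for the distance $\sup_n\pi(f_n\ne g_n)$. This is an approximate form of the original conjecture of Jonasson and Steif, and the examples of~\cite{F20} show that some approximation is needed. For biases bounded away from zero and one, Friedgut's theorem~\cite{Friedgut} further shows that tame sequences are uniformly approximable by functions of boundedly many coordinates.

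The second instance is a Kahn--Kalai--Linial theorem in probability, valid in each fixed dimension.

\begin{corollary}\label{cor:KKL}
Let $\kappa$ be the minimum of $I(g)/\Var(g)$ over the non-constant Boolean functions $g$ having all the symmetries of $f$. Then
\[
 \PP\Bigl(C(f)>\frac{\kappa\Var(f)}{88}\Bigr)\ge\frac{\Var(f)}{88}.
\]
If $f$ is transitive, then $\kappa\ge c\ell$ for an absolute constant $c>0$.
\end{corollary}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:energy} contains the estimates for the killed resolvent and the shrinking operators, and Section~\ref{sec:gauss} the comparison with Gaussian space. The theorems, their corollaries and the sharpness claims are proved in Section~\ref{sec:proof}.

\section{Preliminaries}
\label{sec:prelim}

Put $v=p(1-p)$, so that $b^2\le v\le1/4$. The functions $\chi_S(x)=\prod_{i\in S}(x_i-p)/\sqrt v$ are an orthonormal basis of $L^2(\pi)$; see~\cite{OD}. For $h=\sum_S\widehat h(S)\chi_S$, write
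\[
 W_k(h)=\sum_{|S|=k}\widehat h(S)^2,\qquad
 h^{\le d}=\sum_{|S|\le d}\widehat h(S)\chi_S.
\]
The chain is reversible. Its generator $L$ and its semigroup $P_t$ act by $L\chi_S=-|S|\chi_S$ and $P_t\chi_S=e^{-t|S|}\chi_S$, and therefore
\begin{equation}\label{eq:increment}
 \E\bigl(h(X_s)-h(X_0)\bigr)^2=2\sum_k(1-e^{-ks})W_k(h).
\end{equation}

Let $x^{i\to a}$ be $x$ with coordinate $i$ set to $a$, and let $D_ih(x)=h(x^{i\to1})-h(x^{i\to0})$. If $\E_i$ denotes averaging over coordinate $i$, then $h=\E_ih+(x_i-p)D_ih$. In particular,
\begin{equation}\label{eq:parts}
 \E\bigl[(x_i-p)\,c\,h\bigr]=v\,\E[c\,D_ih]
\end{equation}
for every function $c$ that does not depend on $x_i$. The Dirichlet energy and the total variation of $h$ are
\[
 \cE(h)=-\ip{h}{Lh}=v\sum_i\norm{D_ih}_2^2=\sum_kkW_k(h),\qquad
 \cV(h)=v\sum_i\norm{D_ih}_1.
\]
For Boolean $g$, we have $I(g)=2\cV(g)=2\cE(g)\ge2\Var(g)$.

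We need the fourth-moment bound of~\cite[Lemma~3.2]{Long}, with Gaussian variables allowed as well.

\begin{lemma}\label{lem:fourth}
Let $\xi_1,\dots,\xi_n$ be independent, each distributed either as $(x_1-p)/\sqrt v$ or as a standard Gaussian. If $H$ is a multilinear polynomial of degree at most $d$ in these variables, then $\norm H_4\le v^{-d/2}\norm H_2$. Consequently, for every function $h$ on the cube,
\begin{equation}\label{eq:dual}
 \norm{h^{\le d}}_2\le v^{-d/2}\norm h_{4/3}.
\end{equation}
\end{lemma}

\begin{proof}
In both cases $|\E\xi_i^3|\le v^{-1/2}$ and $\E\xi_i^4\le1/v$. For real $a,c$, we have $4v^{-1/2}|a||c|^3\le2a^2c^2+2c^4/v$, and so
\[
 \E(a+c\xi_i)^4\le a^4+8a^2c^2+3c^4/v\le(a^2+c^2/v)^2.
\]
Write $H=H_0+\xi_nH_1$, with $H_0,H_1$ free of $\xi_n$. Then
\[
 \norm H_4^2\le\norm{H_0^2+H_1^2/v}_2\le\norm{H_0}_4^2+\norm{H_1}_4^2/v.
\]
By induction, $\norm H_4^2\le\sum_Sv^{-|S|}a_S^2$, where $a_S$ are the coefficients of $H$. This is the first claim. The second follows from $\norm{h^{\le d}}_2^2=\ip h{h^{\le d}}\le\norm h_{4/3}\norm{h^{\le d}}_4$.
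\end{proof}

\begin{lemma}\label{lem:beta}
The function $\beta$ is positive, satisfies $\beta(\alpha)=\beta(1-\alpha)$, and is strictly increasing on $(0,1/2]$. The maximum and minimum of $Z$ on $[0,1]$ have no atoms.
\end{lemma}

\begin{proof}
Let $\xi=\frac13(Z_0+Z_1+\int_0^1Z_s\,ds)$. Then $\Cov(\xi,Z_t)=2/3=\Var(\xi)$ for all $t\in[0,1]$, so the centred Gaussian process $V=Z-\xi$ on $[0,1]$ is independent of $\xi$. The corresponding weighted average of $V$ is zero, so $\min V<0<\max V$ almost surely. Since $V$ and $-V$ have the same law,
\[
 \beta(\alpha)=\PP\bigl(|z_\alpha-\xi|<\max V\bigr).
\]
For fixed $M>0$, the probability $\PP(|z-\xi|<M)$ is positive, even in $z$, and strictly decreasing in $|z|$. This gives the claims on $\beta$. Finally, $\max Z=\xi+\max V$ has a density, and so does $\min Z$ by symmetry.
\end{proof}

The value of $\beta(1/2)$ given above is the arcsine law for the zeros of a Brownian motion $B$ in $[1,e^2]$, through the representation $Z_t=e^{-t}B_{e^{2t}}$.

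\section{Energy estimates}
\label{sec:energy}

\subsection{A killed resolvent}

Fix a Boolean function $f$ and $K\ge1$. Let $N_t$ be the number of changes of $f(X_s)$ in $(0,t]$, and let $\tau$ be an independent exponential time of mean one. With the convention $0^0=1$, define
\begin{equation}\label{eq:def-u}
 u(x)=\E_x\bigl[(1-1/K)^{N_\tau}\bigr],\qquad F=(2f-1)u,\qquad \delta=\E[1-u].
\end{equation}
Thus $0\le u\le1$, and both $u$ and $F$ have all the symmetries of $f$. We split the derivatives of $F$ as $D_iF=A_i+B_i$, where
\[
 A_i=D_iF\cdot\one_{\{D_if\ne0\}},\qquad B_i=D_iF\cdot\one_{\{D_if=0\}}.
\]
Note that $|A_i|\le2$ and $|B_i|\le|D_iu|$.

\begin{lemma}\label{lem:resolvent}
We have
\[
 v\sum_i\norm{A_i}_1=K\delta,\qquad
 \norm{1-u}_2^2+\cE(u)\le\delta,\qquad
 K\delta\le\tfrac85\,\E\min\{C(f),K\}.
\]
\end{lemma}

\begin{proof}
Let $r(x,y)$ be the jump rates of the chain, and put
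\[
 m(x)=\frac1K\sum_{y:\,f(y)\ne f(x)}r(x,y)u(y)\ge0.
\]
Conditioning on the earlier of $\tau$ and the first jump gives $u-1=Lu-m$, that is,
\begin{equation}\label{eq:resolvent}
 (1-u)-L(1-u)=m.
\end{equation}
Taking expectations, we find $\E m=\delta$. If $x$ and $y$ differ only in coordinate $i$, then $\pi(x)r(x,y)$ equals $v$ times the probability of their common remaining coordinates. Hence
\[
 K\,\E m=v\sum_i\E\Bigl[\one_{\{D_if\ne0\}}\bigl(u(x^{i\to0})+u(x^{i\to1})\bigr)\Bigr]=v\sum_i\norm{A_i}_1.
\]
Next, the inner product of \eqref{eq:resolvent} with $1-u$ gives
\[
 \norm{1-u}_2^2+\cE(u)=\E[m(1-u)]\le\delta.
\]
Finally, $K(1-(1-1/K)^j)\le\min\{j,K\}$ for integers $j\ge0$. Cover $(0,\tau]$ by $\lceil\tau\rceil$ unit intervals. Subadditivity of $\min\{\cdot,K\}$ and stationarity yield $K\delta\le\E\lceil\tau\rceil\cdot\E\min\{C(f),K\}$, and $\E\lceil\tau\rceil=(1-e^{-1})^{-1}<8/5$.
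\end{proof}

\subsection{Shrinking the derivatives}

Given a nondecreasing $1$-Lipschitz function $\phi:\R\to\R$, define a nonlinear operator on real functions on the cube by
\[
 R_iG=G-(x_i-p)\,\phi(D_iG).
\]
It satisfies $D_iR_iG=D_iG-\phi(D_iG)$. The point of the next lemma is that it does not enlarge the derivatives in the other directions. Coordinatewise operators with a similar property are familiar from monotonicity testing~\cite{GGLRS}, and are used in~\cite{LM,FM} to make an approximating function increasing.

\begin{lemma}\label{lem:contraction}
Let $\Psi:\R\to\R$ be convex. For all $G,G'$ and all $j\ne i$,
\[
 \E\Psi(R_iG-R_iG')\le\E\Psi(G-G'),\qquad
 \E\Psi(D_jR_iG)\le\E\Psi(D_jG).
\]
Moreover, $D_jG\ge0$ implies $D_jR_iG\ge0$.
\end{lemma}

\begin{proof}
Put $H=G-G'$. We can write $\phi(D_iG)-\phi(D_iG')=\vartheta D_iH$, where $\vartheta$ takes values in $[0,1]$ and does not depend on $x_i$. Then
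\[
 R_iG-R_iG'=H-\vartheta(x_i-p)D_iH=(1-\vartheta)H+\vartheta\,\E_iH.
\]
Jensen's inequality gives $\E_i\Psi(R_iG-R_iG')\le\E_i\Psi(H)$, which proves the first claim. The same formula shows that $H\ge0$ implies $R_iG\ge R_iG'$. Since $R_i$ commutes with fixing coordinate $j$, the other claims follow by applying these two facts to $x\mapsto G(x^{j\to1})$ and $x\mapsto G(x^{j\to0})$.
\end{proof}

For $\lambda>0$, let $\phi_\lambda(t)=\max\{-\lambda,\min\{t,\lambda\}\}$, and let
\[
 \Psi_\lambda(t)=\tfrac12\phi_\lambda(t)^2+\lambda(|t|-\lambda)_+
 =\max_{|s|\le\lambda}\bigl(st-\tfrac12s^2\bigr)
\]
be Huber's function~\cite{Huber}. It is convex, and $\Psi_\lambda(t)\le\min\{t^2/2,\lambda|t|\}$. With $\phi=\phi_\lambda$, the operator $R_i$ applies soft thresholding~\cite{DJ} to the $i$-th derivative. Doing this in every direction gives the following estimate, which reduces to the Poincar\'e inequality when $\lambda$ is large.

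\begin{lemma}\label{lem:shrink}
For every $H:\{0,1\}^n\to\R$ and $\lambda>0$, there is $G:\{0,1\}^n\to\R$ with
\[
 \cV(G)\le v\sum_i\E(|D_iH|-\lambda)_+,\qquad
 \norm{H-G}_2^2\le2v\sum_i\E\Psi_\lambda(D_iH).
\]
\end{lemma}

\begin{proof}
Take $\phi=\phi_\lambda$, and set $G_0=H$, $G_i=R_iG_{i-1}$ and $G=G_n$. All steps after the $i$-th act in other directions, so Lemma~\ref{lem:contraction} gives
\begin{equation}\label{eq:after}
 \E|D_iG|\le\E|D_iG_i|=\E(|D_iG_{i-1}|-\lambda)_+.
\end{equation}
The same is true of the steps before the $i$-th, so
\begin{equation}\label{eq:before}
 \E\Psi(D_iG_{i-1})\le\E\Psi(D_iH)\qquad\text{for every convex }\Psi.
\end{equation}
The choice $\Psi(t)=(|t|-\lambda)_+$ proves the bound on $\cV(G)$.

Let $c_i=\phi_\lambda(D_iG_{i-1})$. Then $|c_i|\le\lambda$, the function $c_i$ does not depend on $x_i$, and $H-G=\sum_i(x_i-p)c_i$. By \eqref{eq:parts} and the variational formula for $\Psi_\lambda$,
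\begin{align*}
 \norm{H-G}_2^2&=v\sum_i\E\bigl[c_iD_iH-c_iD_iG\bigr]\\
 &\le v\sum_i\E\bigl[\Psi_\lambda(D_iH)+\tfrac12c_i^2+\lambda|D_iG|\bigr].
\end{align*}
By \eqref{eq:after} and \eqref{eq:before},
\[
 \E\bigl[\tfrac12c_i^2+\lambda|D_iG|\bigr]\le\E\Psi_\lambda(D_iG_{i-1})\le\E\Psi_\lambda(D_iH),
\]
which completes the proof.
\end{proof}

\subsection{The spectrum in the transitive case}

The next lemma applies the hypercontractive argument of~\cite{KKL} to the functions $A_i$ alone.

\begin{lemma}\label{lem:spectrum}
Let $(f_n)$ be transitive, let $\ell_n\to\infty$, and let $1\le K_n=o(\ell_n)$. Define $F_n$ by \eqref{eq:def-u} with $f=f_n$ and $K=K_n$. Then, for every fixed $d\ge1$,
\[
 \limsup_{n\to\infty}\sum_{k\le d}kW_k(F_n)\le2,\qquad
 \limsup_{n\to\infty}\sum_{k>d}W_k(F_n)\le\frac2d.
\]
\end{lemma}

\begin{proof}
We omit the index $n$ and put $r=\lfloor\ell/8\rfloor$. Since $\delta\le1$, Lemma~\ref{lem:resolvent} and transitivity give $\norm{A_i}_1\le K/(nv)$ and $v\sum_i\norm{B_i}_2^2\le1$. As $|A_i|\le2$, we have $\norm{A_i}_{4/3}^2\le\sqrt2\,\norm{A_i}_1^{3/2}$. Hence, by \eqref{eq:dual},
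\begin{align*}
 \sum_{k\le r}kW_k(F)&=v\sum_i\norm{(D_iF)^{\le r-1}}_2^2
 \le2v\sum_i\norm{B_i}_2^2+2v\sum_i\norm{A_i^{\le r-1}}_2^2\\
 &\le2+2\sqrt2\,v^{2-r}n\Bigl(\frac K{nv}\Bigr)^{3/2}
 \le2+2v^{-r}K^{3/2}n^{-1/2}.
\end{align*}
Now $v^{-r}\le b^{-\ell/4}=n^{1/4}$, and $K\le\ell\le\log_2n$ for large $n$. The right side is therefore $2+o(1)$. Since $r\to\infty$, this proves the first claim. Also $\cE(F)\le1+2K$, so
\[
 \sum_{k>d}W_k(F)\le\frac{2+o(1)}d+\frac{1+2K}r,
\]
and the last term tends to zero.
\end{proof}

\section{Gaussian comparison}
\label{sec:gauss}

Let $U$ be the process in $\R^n$ whose coordinates are independent copies of $Z$. For $h:\{0,1\}^n\to\R$, put $\widetilde h(y)=\sum_S\widehat h(S)\prod_{i\in S}y_i$. We first record a version, for several times, of the invariance principle of Mossel, O'Donnell and Oleszkiewicz~\cite{MOO}. Their argument is included to check the dependence on the bias.

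\begin{lemma}\label{lem:invariance}
Suppose that $\ell_n\to\infty$. Let $h_n$ be transitive real functions with $\norm{h_n}_2\le1$ and $\lim_{d\to\infty}\limsup_n\sum_{k>d}W_k(h_n)=0$. For fixed times $t_1,\dots,t_m$ and bounded Lipschitz $\Theta:\R^m\to\R$,
\[
 \E\Theta\bigl(h_n(X_{t_1}),\dots,h_n(X_{t_m})\bigr)
 -\E\Theta\bigl(\widetilde h_n(U_{t_1}),\dots,\widetilde h_n(U_{t_m})\bigr)\longrightarrow0.
\]
\end{lemma}

\begin{proof}
Replacing $h_n$ by $h_n^{\le d}$ changes each expectation by at most a constant times $(\sum_{k>d}W_k(h_n))^{1/2}$. We may thus assume that $h_n$ has degree at most a fixed $d$. By mollification, we may also assume that $\Theta$ has bounded third derivatives.

For each coordinate $i$, the vectors $(\chi_{\{i\}}(X_{t_j}))_{j\le m}$ and $(U_{t_j}(i))_{j\le m}$ are centred and have the same covariances $e^{-|t_j-t_k|}$. Replace the first vector by the second for $i=1,\dots,n$ in turn. At step $i$, the $j$-th argument of $\Theta$ has the form $H_j+\xi_jH_j'$, where $\xi$ is the vector being replaced and is independent of $(H,H')$. By transitivity,
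\[
 \E(\xi_jH_j')^2=\sum_{S\ni i}\widehat h_n(S)^2\le\frac dn.
\]
Expand $\Theta$ around $H$. The terms of order at most two have the same expectation before and after the replacement. By Lemma~\ref{lem:fourth}, the remainder has expectation
\[
 O\Bigl(\sum_j\norm{\xi_jH_j'}_4^3\Bigr)=O\bigl((v_n^{-d}d/n)^{3/2}\bigr).
\]
The total error is $O(v_n^{-3d/2}n^{-1/2})$, which tends to zero because $1/v_n=n^{o(1)}$.
\end{proof}

Let $\gamma_n$ be the standard Gaussian measure on $\R^n$, and $\gamma=\gamma_1$. Borell's theorem~\cite{Borell}, in the form stated in~\cite[Theorem~1.1]{MN}, says that for Borel sets $A,A'\subseteq\R^n$ of measures $a,a'$ and for $t>0$,
\begin{equation}\label{eq:borell}
 \PP(U_0\in A,\ U_t\in A')\le\PP(Z_0\le z_a,\ Z_t\le z_{a'}).
\end{equation}
The following consequence is a discrete form of Borell's exit time inequality; see also Neeman~\cite{Neeman}.

\begin{lemma}\label{lem:borell}
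Let $\varphi:\R^n\to[0,1]$ be measurable, with Gaussian mean $a\in(0,1)$. For every finite set of times $\cT$,
\[
 \E\prod_{t\in\cT}\varphi(U_t)\le\PP\Bigl(\max_\cT Z\le z_a\Bigr).
\]
\end{lemma}

\begin{proof}
Write $Q_t$ for the Ornstein--Uhlenbeck semigroup in any dimension, and $J_z$ for the indicator of $(-\infty,z]$. For $\psi:\R^n\to[0,1]$, let $\psi^*$ be the nonincreasing function on $(\R,\gamma)$ with the same distribution. Then $\ip{J_z}{\psi^*}$ is the maximum of $\int\psi'\psi\,d\gamma_n$ over all $0\le\psi'\le1$ of mean at most $\Phi(z)$. The maximum is attained by the indicator of a set of measure $\Phi(z)$.

For nonincreasing $g:\R\to[0,1]$, write $\psi\preceq g$ if $\ip{J_z}{\psi^*}\le\ip{J_z}g$ for all $z$. Suppose that $\psi\preceq g$, and let $\gamma_n(A)=\Phi(z)$. Applying \eqref{eq:borell} to the level sets of $\psi$ gives
\[
 \ip{\one_A}{Q_t\psi}\le\ip{Q_tJ_z}{\psi^*}\le\ip{Q_tJ_z}{g}=\ip{J_z}{Q_tg},
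\]
where the second inequality holds because $Q_tJ_z$ is a mixture of the functions $J_y$. Thus $Q_t\psi\preceq Q_tg$. Also, $\one_A\varphi$ has mean at most $\min\{\Phi(z),a\}$, so $\ip{\one_A}{\varphi\psi}\le\ip{J_z}{J_{z_a}g}$. Thus $\varphi\psi\preceq J_{z_a}g$. Both $Q_tg$ and $J_{z_a}g$ are again nonincreasing.

Start from $1\preceq1$ and alternate these two operations, using the gaps of $\cT$ as times. Comparing the means of the final functions proves the lemma, by the Markov property.
\end{proof}

\begin{proposition}\label{prop:stablest}
Let $(f_n)$ be transitive Boolean functions with $\E f_n\to\alpha\in(0,1)$, and let $\ell_n\to\infty$. For every finite set of times $\cT$,
\[
 \limsup_{n\to\infty}\PP\bigl(f_n(X_t)=1\text{ for all }t\in\cT\bigr)\le\PP\Bigl(\max_\cT Z\le z_\alpha\Bigr).
\]
\end{proposition}

\begin{proof}
We may assume that $m=|\cT|\ge2$. Let $t_*$ be the smallest gap in $\cT$, and fix $s>0$. In $\E\prod_{t\in\cT}f_n(X_t)$, replace $f_n$ by $P_sf_n$ in one factor at a time. By the Markov property and reversibility, each replacement changes the expectation by $\ip{f_n-P_sf_n}{\psi_-\psi_+}$. Here each of $\psi_\pm$ is of the form $P_t\psi$, with $t\ge t_*$ and $0\le\psi\le1$. Hence
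\[
 \cE(\psi_\pm)\le\max_kke^{-2kt_*}\le\frac1{4t_*},\qquad
 \cE(\psi_-\psi_+)\le2\cE(\psi_-)+2\cE(\psi_+)\le\frac1{t_*}.
\]
Since $(1-e^{-ks})^2\le ks$, each replacement costs at most
\[
 \norm{(1-P_s)(\psi_-\psi_+)}_2\le\sqrt{s/t_*}.
\]

The functions $h_n=P_sf_n$ take values in $[0,1]$ and satisfy the hypotheses of Lemma~\ref{lem:invariance}. Let $\zeta(y)=\min\{1,\max\{0,y\}\}$ and $\varphi_n=\zeta\circ\widetilde h_n$. That lemma, applied to $\zeta$ and to a product of $m$ copies of $\zeta$, gives
\[
 \int\varphi_n\,d\gamma_n\longrightarrow\alpha,\qquad
 \E\prod_{t\in\cT}h_n(X_t)-\E\prod_{t\in\cT}\varphi_n(U_t)\longrightarrow0.
\]
By Lemma~\ref{lem:borell}, the upper limit in the statement is at most $\PP(\max_\cT Z\le z_\alpha)+m\sqrt{s/t_*}$. Let $s\downarrow0$.
\end{proof}

\section{Proof of the main results}
\label{sec:proof}

We begin by showing that a transitive function cannot pass from one value to the other, between two fixed times, with few changes.

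\begin{proposition}\label{prop:crossing}
Let $(f_n)$ be transitive Boolean functions, let $\ell_n\to\infty$, and let $K_n=o(\ell_n)$. For fixed $0\le t<t'<1$,
\[
 \PP\bigl(f_n(X_t)\ne f_n(X_{t'}),\ C_n\le K_n\bigr)\longrightarrow0.
\]
\end{proposition}

\begin{proof}
We may assume that $K_n\ge2$. Define $u_n$ and $F_n$ by \eqref{eq:def-u} with $K=K_n$. Pass to a subsequence along which the probability in the statement tends to its upper limit and $W_k(F_n)\to\omega_k$ for every $k$. By Lemma~\ref{lem:spectrum}, $\sum_kk\omega_k\le2$.

We first claim that, for every $\eta>0$,
\begin{equation}\label{eq:nojump}
 \lim_{s\downarrow0}\ \limsup_{n\to\infty}\ \frac1s\,\PP\bigl(|F_n(X_s)-F_n(X_0)|\ge2\eta\bigr)=0.
\end{equation}
Fix $d\ge1$, and write $F_n=h_n+g_n$ with $h_n=F_n^{\le d}$. The tail bound in Lemma~\ref{lem:spectrum} allows us to pass to the limit in \eqref{eq:increment} term by term. Hence
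\begin{equation}\label{eq:high}
 \limsup_{n\to\infty}\PP\bigl(|g_n(X_s)-g_n(X_0)|\ge\eta\bigr)\le\frac{2s}{\eta^2}\sum_{k>d}k\omega_k.
\end{equation}
The variable $\Delta_n=\widetilde h_n(U_s)-\widetilde h_n(U_0)$ is a polynomial of degree at most $d$ in jointly Gaussian variables, and $\E\Delta_n^2\le2ds$. Such polynomials satisfy $\norm{\Delta_n}_4\le3^{d/2}\norm{\Delta_n}_2$ by Gaussian hypercontractivity~\cite[Theorem~5.10]{Janson}. Apply Lemma~\ref{lem:invariance} with a Lipschitz function lying between the indicators of $\{|y_1-y_2|\ge\eta\}$ and $\{|y_1-y_2|\ge\eta/2\}$. This gives
\begin{equation}\label{eq:low}
 \limsup_{n\to\infty}\PP\bigl(|h_n(X_s)-h_n(X_0)|\ge\eta\bigr)
 \le\limsup_{n\to\infty}\PP(|\Delta_n|\ge\eta/2)\le\frac{64\cdot9^dd^2s^2}{\eta^4}.
\end{equation}
Add \eqref{eq:high} and \eqref{eq:low}, divide by $s$, and let $s\downarrow0$ and then $d\to\infty$. This proves \eqref{eq:nojump}.

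Next, put $a=1-t'$. Since $(1-1/K_n)^{K_n}\ge1/4$, restricting \eqref{eq:def-u} to $\{\tau\le a\}$ gives
\[
 u_n(x)\ge\tfrac14(1-e^{-a})\,\PP_x(N_a\le K_n).
\]
Let $\rho$ be the first time at which $u_n(X_\rho)<\eta$. By the strong Markov property,
\[
 \PP(\rho\le t',\ C_n\le K_n)\le\frac{4\eta}{1-e^{-a}}.
\]
Divide $[t,t']$ into $M$ intervals of length $s=(t'-t)/M\le1/M$. If $\rho>t'$ and $f_n(X_t)\ne f_n(X_{t'})$, then $F_n$ has opposite signs, and absolute value at least $\eta$, at the two ends of one of these intervals. By stationarity, the probability in the statement is therefore at most
\[
 \frac{4\eta}{1-e^{-a}}+\frac1s\,\PP\bigl(|F_n(X_s)-F_n(X_0)|\ge2\eta\bigr).
\]
Let $n\to\infty$, then $M\to\infty$ using \eqref{eq:nojump}, and finally $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cT=\{j2^{-q}:0\le j<2^q\}$. By Proposition~\ref{prop:crossing},
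\[
 \PP(C_n\le K_n)\le\PP\bigl(f_n(X_t)\text{ is constant on }\cT\bigr)+o(1).
\]
Apply Proposition~\ref{prop:stablest} to $f_n$ and to $1-f_n$. Since $z_{1-\alpha}=-z_\alpha$ and $-Z$ has the law of $Z$,
\[
 \limsup_{n\to\infty}\PP(C_n\le K_n)\le\PP\Bigl(\max_\cT Z\le z_\alpha\Bigr)+\PP\Bigl(\min_\cT Z\ge z_\alpha\Bigr).
\]
The paths of $Z$ are continuous and non-constant, so the right side decreases to $1-\beta(\alpha)$ as $q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Define $u$, $F$ and $\delta$ by \eqref{eq:def-u}, and write $\bar f=2f-1$. Let $G$ be given by Lemma~\ref{lem:shrink} for $H=F$ and $\lambda=1/K$. Recall that $A_i$ and $B_i$ have disjoint supports. Since $(|t|-\lambda)_+\le\min\{|t|,t^2/(4\lambda)\}$, Lemma~\ref{lem:resolvent} yields
\[
 \cV(G)\le v\sum_i\norm{A_i}_1+\frac K4\cE(u)\le\frac54K\delta,
\]
and
\[
 \norm{F-G}_2^2\le\frac{2v}K\sum_i\norm{A_i}_1+\cE(u)=2\delta+\cE(u).
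\]
As $|\bar f-F|=1-u$, it follows that
\begin{equation}\label{eq:G}
 \cV(G)\le\tfrac54K\delta,\qquad
 \norm{\bar f-G}_2^2\le2\norm{1-u}_2^2+2\cE(u)+4\delta\le6\delta.
\end{equation}

If $f$ is increasing, apply $R_1,\dots,R_n$ in turn to $G$, now with $\phi(t)=\min\{t,0\}$. Each $R_i$ fixes $\bar f$ and replaces $D_iG$ by its positive part. By Lemma~\ref{lem:contraction}, the resulting function is increasing and still satisfies \eqref{eq:G}. In all cases, we then average $G$ over the symmetries of $f$. This preserves monotonicity, and it preserves \eqref{eq:G} by convexity.

For $|t|<1/2$, let $g_t=\one_{\{G>t\}}$. If $g_t(x)\ne f(x)$, then $|\bar f(x)-G(x)|\ge1/2$, so $\pi(f\ne g_t)\le24\delta$. Moreover,
\[
 \int_{-1/2}^{1/2}I(g_t)\,dt=2v\sum_i\E\int_{-1/2}^{1/2}|D_ig_t|\,dt\le2\cV(G)\le\frac52K\delta.
\]
Choose $t$ with $I(g_t)\le\frac52K\delta$ and take $g=g_t$. The last inequality of Lemma~\ref{lem:resolvent} gives the stated constants.
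\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:structure}]
We have $\E\min\{C(f),K/\eps\}\le2K$. Theorem~\ref{thm:structure}, applied with $K/\eps$ in place of $K$, gives $g$ with $I(g)\le8K$ and $\pi(f\ne g)\le80\eps$, and $g$ is increasing if $f$ is. Filmus and Minzer~\cite[Theorems~1.3 and~1.4]{FM} proved that, for $p\le1/2$ and $K'\ge1$, a Boolean function of total influence at most $K'$ is $\eps$-close to a positive decision list of width $2^{O(K'/\eps)}$, and to a monotone DNF of this width if it is increasing. Apply this to $g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KKL}]
Since $\kappa\ge2$, we can apply Theorem~\ref{thm:structure} with $K=\kappa$. For the resulting $g$,
\[
 \Var(f)\le\Var(g)+\pi(f\ne g)\le\frac{I(g)}\kappa+\pi(f\ne g)\le\frac{44}\kappa\,\E\min\{C(f),\kappa\}.
\]
Now use $\E\min\{C(f),\kappa\}\le y+\kappa\,\PP(C(f)>y)$ with $y=\kappa\Var(f)/88$.

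The bound on $\kappa$ is classical. Talagrand's inequality~\cite[Theorem~1.5]{Talagrand} states that, with $\Delta_ig=g-\E_ig$ and an absolute constant $c_0$,
\[
 \Var(g)\le c_0\log(2/v)\sum_i\frac{\norm{\Delta_ig}_2^2}{\log(e\norm{\Delta_ig}_2/\norm{\Delta_ig}_1)}.
\]
If $g$ is Boolean and transitive, then $\norm{\Delta_ig}_1=2\norm{\Delta_ig}_2^2=I(g)/n$. When $I(g)\le\sqrt n/2$, each denominator is at least $\frac14\log n$. As $\log(2/v)\le3\log(1/b)$, we obtain $I(g)\ge c\ell\Var(g)$. When $I(g)>\sqrt n/2$, the same conclusion follows from $\ell\le\log_2n$.
\end{proof}

\subsection{Sharpness}

It remains to justify Remark~\ref{rem:sharp}. The examples are built from majority and from a cyclic variant of the tribes function of Ben-Or and Linial~\cite{BL}.

\begin{proposition}\label{prop:sharp}
Let $(p_n)$ satisfy $\ell_n\to\infty$, and let $\alpha\in(0,1)$ and $c>0$. Each of the following holds for some transitive sequence with $\E f_n\to\alpha$:
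\begin{enumerate}
\item[\textup{(i)}] $\PP(C_n>0)\to\beta(\alpha)$;
\item[\textup{(ii)}] $\PP(C_n>3\ell_n)\to0$;
\item[\textup{(iii)}] $\limsup_n\PP(C_n>c\ell_n)<\beta(\alpha)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By complementing the inputs or the output, we may assume that $p=p_n\le1/2$ and $\alpha\le1/2$. Note that $p^\ell=1/n$ and $1/p=n^{o(1)}$.

Let $\Sigma_n(x)=\sum_i(x_i-p)/\sqrt{nv}$. The process $\Sigma_n(X_t)+\int_0^t\Sigma_n(X_s)\,ds$ is a martingale with jumps of size $(nv)^{-1/2}\to0$. Its predictable quadratic variation is
\[
 \int_0^t\bigl(2+(1-2p)(nv)^{-1/2}\Sigma_n(X_s)\bigr)\,ds,
\]
which tends to $2t$ in probability. The martingale central limit theorem~\cite[Chapter~7]{EK} therefore gives the classical convergence of $\Sigma_n(X_\cdot)$ to $Z$ in the Skorokhod space. By Lemma~\ref{lem:beta}, for any thresholds $y_n$ and any $a\in(0,1)$,
\begin{equation}\label{eq:majority}
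 \pi(\Sigma_n\le y_n)\to a\quad\Longrightarrow\quad
 \PP\bigl(C(\one_{\{\Sigma_n\le y_n\}})>0\bigr)\to\beta(a).
\end{equation}
This proves (i).

For the other parts we construct, for each $\mu>0$, increasing functions $g_n$, invariant under cyclic shifts, such that
\begin{equation}\label{eq:tribes}
 \pi(g_n=0)\to e^{-\mu},\qquad \PP\bigl(C(g_n)>3\mu\ell\bigr)\to0.
\end{equation}
Put $w=\lceil\ell+\sqrt\ell\rceil$ and $N=\lceil\mu/(np^w)\rceil$. Since $p^{\sqrt\ell+1}\le np^w\le p^{\sqrt\ell}\to0$, we have $Nnp^w\to\mu$ and $Nw=n^{o(1)}$. A greedy choice gives a subset of $[1,n/3]$, of size of order $n^{1/3}$, in which all nonzero differences are distinct. For large $n$, take $N$ disjoint blocks of size $w$ in this set, and let $\cS$ consist of their translates modulo $n$. Then $|\cS|=Nn$, two distinct members of $\cS$ share at most one point, and at most $N^2nw^2$ ordered pairs of distinct members intersect. Let $g_n(x)=\max_{S\in\cS}\prod_{i\in S}x_i$. The inequalities of Harris and Janson~\cite{AS} give
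\[
 (1-p^w)^{Nn}\le\pi(g_n=0)\le\exp\bigl(-Nnp^w+N^2nw^2p^{2w-1}\bigr).
\]
Since $N^2nw^2p^{2w-1}=O(w^2/(np))\to0$, the first part of \eqref{eq:tribes} follows.

Let $C_S$ count the changes of $\prod_{i\in S}x_i$, and put $\Xi=\sum_{S\in\cS}C_S\ge C(g_n)$. We have $\E C_S=2w(1-p)p^w$, so $\E\Xi\le(2\mu+o(1))\ell$. By Chebyshev's inequality, it suffices to show that $\Var(\Xi)=O(w)$.

Just after a change counted by $C_S$, at least $w-1$ coordinates of $S$ equal one. The expected rate of changes at a time $t\le1$ later is thus at most
\[
 w\bigl(p+(1-p)e^{-t}\bigr)^{w-2}\le we^{-(w-2)t/4}.
\]
For $w\ge4$ this has integral at most $8$, so $\E C_S^2\le17\,\E C_S$. Hence the diagonal terms of $\Var(\Xi)$ sum to $O(w)$. Disjoint sets give independent counts. If $S\cap S'=\{i\}$, condition on the path of coordinate $i$, and let $J$ be its number of jumps, so that $\E J^2\le2$. Then $C_S$ and $C_{S'}$ are conditionally independent, each with conditional mean at most $(J+2w)p^{w-1}$. These pairs contribute $O(N^2nw^4p^{2w-2})=O(w^4/(np^2))=o(1)$. This proves \eqref{eq:tribes}. The choice $\mu=-\log(1-\alpha)<1$ gives (ii).

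For (iii), take $\mu>0$ with $3\mu\le c$ and $1-e^{-\mu}<\alpha$, and let $f_n=\max\{g_n,\one_{\{\Sigma_n\le y_n\}}\}$. The atoms of $\Sigma_n$ are uniformly $o(1)$, so $y_n$ can be chosen to make $\E f_n\to\alpha$. Let $a$ be a limit point of $\pi(\Sigma_n\le y_n)$. The union bound gives $a\ge\alpha-(1-e^{-\mu})>0$. The event $\{g_n=0\}$ is decreasing and $\{\Sigma_n>y_n\}$ is increasing, so Harris's inequality gives $1-\alpha\le e^{-\mu}(1-a)$. That is,
\[
 a\le\alpha_0:=1-e^\mu(1-\alpha)<\alpha.
\]
Every change of $f_n$ is a change of $g_n$ or of the threshold function. By \eqref{eq:majority}, \eqref{eq:tribes} and Lemma~\ref{lem:beta},
\[
 \limsup_{n\to\infty}\PP(C_n>c\ell_n)\le\beta(\alpha_0)<\beta(\alpha).\qedhere
\]
\end{proof}

\end{document}
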